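\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\times}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\up}[1]{{}^{*}\!#1}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step~#1.} \emph{#2}}
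\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{A short proof of finite generation for automorphisms of special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fioravanti's theorem that $\Out(G)$ is finitely generated for every compact special group $G$. It applies equally to the automorphisms acting trivially on an arbitrary family of subgroups.

We cone off a finite list of conjugacy classes of subgroups of $G$ and then remove the cones, largest first. Each removal produces a simplicial splitting of $G$. Real trees are needed only once, and they have cyclic arc-stabilisers.
\end{abstract}

\maketitle

\section{Introduction}

Finite generation of $\Out(G)$ is classical for free groups, free abelian groups and surface groups. Rips and Sela established it for torsion-free hyperbolic groups \cite{RS94}, and Laurence, completing work of Servatius, for right-angled Artin groups \cite{Lau95,Ser89}. The compact special groups of Haglund and Wise \cite{HW08} mix the features of these classes: they can have large hyperbolic pieces as well as many overlapping product subgroups. Fioravanti recently proved the following \cite[Theorem~A]{Fio26}.

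\begin{thmintro}\label{thm:A}
If $G$ is a compact special group, then $\Out(G)$ is finitely generated.
\end{thmintro}

The purpose of this article is to give a simpler proof. It yields a relative statement at no real cost. For a family $\HH$ of subgroups of $G$, let $\Aut(G;\HH^t)$ be the group of automorphisms whose restriction to each member of $\HH$ is the conjugation by some element of $G$.

\begin{thmintro}\label{thm:B}
Let $G$ be a compact special group and $\HH$ any family of subgroups. Then $\Aut(G;\HH^t)$ and its image $\Out(G;\HH^t)$ in $\Out(G)$ are finitely generated.
\end{thmintro}

For finite families of finitely generated subgroups, this is \cite[Theorem~8.1(1)]{Fio26}. That paper also determines when Dehn twists virtually generate $\Out(G)$, a question which we do not address.

The proof in \cite{Fio26} degenerates a sequence of automorphisms to an action on a median space inside a product of $\R$--trees, whose arc-stabilisers can be infinitely generated \cite{Fio23}. One tree must then be shortened without lengthening the others, which is arranged by working upwards through a hierarchy of subgroups. Abelian subgroups require a theory of shunning splittings, and free products a long quantitative argument. We use none of these results.

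\smallskip
{\bf Removing cones.}
We work downwards, and we keep track only of whether a length is bounded. The group $G$ has finitely many conjugacy classes of subgroups that we call \emph{blocks}. Each is abelian, or virtually the product of its centre and one irreducible factor. If all blocks are coned off, $G$ has bounded diameter and every sequence of automorphisms $\varphi_n$ is bounded. If none is, bounded sequences take finitely many values in $\Out(G)$. It is thus enough to remove the cones over one maximal block $W$, and to restore boundedness using a finitely generated group of automorphisms.

Since the sequence was bounded before the removal, each generator makes only boundedly many long excursions into copies of $W$. These excursions define an action of $G$ on a simplicial tree, in which the normaliser of $W$ is the only vertex group that can be unbounded. If $W$ is abelian, linear algebra makes this group bounded. Otherwise we take a relative Grushko decomposition and apply the Rips--Sela argument to each factor, in a single hyperbolic graph. Finally, a gluing argument passes from the vertex groups to $G$. No competition between lengths arises, because each move is inner on the vertex groups that it is not meant to repair.

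\smallskip
{\bf Earlier work.}
The $G$--parabolic subgroups of Section~\ref{sec:special} come from \cite{Fio23}. The induction over a canonical family of subgroups, and the separate treatment of free products and of central automorphisms, are in \cite{Fio26}; see \cite{DW19} for an induction of this kind for right-angled Artin groups. Our metrics are variants of the star metric of Kim and Koberda \cite{KK14} and of the factored spaces in \cite{BHS17,ABD21}. Modifying a peripheral vertex group relative to its edge groups is modelled on Guirardel and Levitt's treatment of relatively hyperbolic groups \cite{GL15}. Sela studies automorphisms through actions on several hyperbolic spaces in \cite{Sel22}. Section~\ref{sec:shortening} is a form of the shortening argument of \cite{RS94}, in a setting close to that of \cite{GH19}.

The substantial results that we quote are the Rips machine and the surface lemma of Rips and Sela (both stated in Section~\ref{sec:shortening}), and finite generation of mapping class groups, Fouxe-Rabinovitch groups and arithmetic groups.

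\smallskip
{\bf Structure of the paper.}
Section~\ref{sec:special} introduces blocks, and Section~\ref{sec:metrics} the coned-off metrics. Section~\ref{sec:moves} collects the automorphisms that we use. Section~\ref{sec:shortening} contains the shortening argument and Section~\ref{sec:gluing} the gluing argument. The simplicial tree is built in Section~\ref{sec:proof}, where the theorems are proved.

\section{Special groups}\label{sec:special}

\subsection{Preliminaries}

We identify a right-angled Artin group $\A=\A_\Gamma$ with the vertex set of the universal cover of its Salvetti complex. We write $|x,y|$ for the combinatorial distance, $I(x,y)$ for the union of the geodesics from $x$ to $y$, and $\W(x,y)$ for the set of hyperplanes separating $x$ from $y$. Hyperplanes are labelled by vertices of $\Gamma$. Each convex set $Y$ has a gate projection, and the gates of $x,y$ are separated exactly by those elements of $\W(x,y)$ that cross $Y$. Convex subsets of products are products. A set $\Lambda\subseteq\Gamma$ is \emph{irreducible} if it is nonempty and not a join, and $\Lambda^\perp$ is the set of vertices adjacent to all of $\Lambda$.

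We use the following standard facts; see \cite{Bau81,Ser89,AM15}.

\begin{enumerate}
\item[(R1)] The group $\A$ is torsion-free and linear. Two elements either commute or freely generate a free group, and abelian subgroups are finitely generated. In particular, centralisers are root-closed, and every centraliser is the centraliser of a finite subset.
\item[(R2)] A \emph{parabolic} subgroup $P=a\A_\Lambda a^{-1}$ has a well-defined \emph{support} $\Lambda$ and \emph{orthogonal} $P^\perp=a\A_{\Lambda^\perp}a^{-1}$. Its normaliser is $P\x P^\perp$, and an irreducible parabolic subgroup of this product lies in one of the two factors. Parabolics are root-closed and closed under intersection, and a proper inclusion of parabolics gives a proper inclusion of supports. So each subset $H$ lies in a smallest parabolic $\wh H$, which equals $\wh F$ for a finite set $F\subseteq H$.
\item[(R3)] Write $h\neq1$ as the product of its \emph{components} $c_1,\dots,c_r$ in the irreducible factors of $\wh h$. Then $Z_\A(h)=Z_1\x\dots\x Z_r\x\wh h^\perp$, where $Z_i$ is the maximal cyclic subgroup containing $c_i$.
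\item[(R4)] Call $a$ an \emph{axis point} of $h\neq 1$ if $a^{-1}ha$ is cyclically reduced. For every $x$ there is an axis point $a$ such that $x,a,ha,\dots,h^ka,h^kx$ lie in this order on a geodesic, for all $k\geq1$. Let $\Lambda$ be the support of $\wh h$ and $aL_i$ the convex hull of $\langle c_i\rangle a$. All axis points lie in the convex set $M(h)=a(L_1\x\dots\x L_r\x\A_{\Lambda^\perp})$.
\item[(R5)] If $\Lambda$ is the set of labels in $\W(x,y)$, then $x\A_\Lambda x^{-1}$ depends only on $\W(x,y)$ and increases with it. Indeed, if all of $\W(x,y)$ crosses a convex set, then the hyperplanes between $x$ and its gate are transverse to all of $\W(x,y)$, so their labels lie in $\Lambda^\perp$.
\end{enumerate}

\subsection{Parabolic subgroups and centralisers}

From now on $G$ is compact special. This means that $G\leq\A$ preserves a convex set $X\subseteq\A$ and has a finite number $q$ of orbits in it. Two points of a coset $x\A_\Lambda$ in the same $G$--orbit differ by an element of $x\A_\Lambda x^{-1}$. Hence, for $x\in X$:
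\begin{equation}\label{eq:cofinite}
G\cap x\A_\Lambda x^{-1}\ \text{ acts freely on }\ X\cap x\A_\Lambda\ \text{ with at most $q$ orbits.}
\end{equation}
A subgroup $Q$ is \emph{$G$--parabolic} if $Q=G\cap\wh Q$, and it is \emph{irreducible} if the support of $\wh Q$ is. For $H\leq G$ we set $H^\perp=G\cap\wh H^\perp$.

\begin{lem}\label{lem:parabolic}
Let $Q$ be $G$--parabolic, and let $\Lambda=\Lambda_1*\dots*\Lambda_r$ be its support, with the $\Lambda_i$ irreducible.
\begin{enumerate}
\item We have $\wh Q=a\A_\Lambda a^{-1}$ for some $a\in X$. In particular, $G$--parabolics are finitely generated and fall into finitely many conjugacy classes.
\item The \emph{factors} $Q_i=G\cap a\A_{\Lambda_i}a^{-1}$ have support $\Lambda_i$, and their product has finite index in $Q$. The index of $Q_i$ in the projection of $Q$ to $\wh{Q_i}$ is at most $q$.
\item The normaliser $N_G(Q)=G\cap(\wh Q\x\wh Q^\perp)$ contains $Q\x Q^\perp$ with finite index. It is the stabiliser of $\Pi(Q):=X\cap a\A_{\Lambda\cup\Lambda^\perp}$, on which it acts cofinitely.
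\end{enumerate}
\end{lem}
\begin{proof}
Let $b\A_\Lambda$ be a coset with stabiliser $\wh Q$. The group $Q$ permutes the finitely many hyperplanes separating it from $X$. The stabiliser of a hyperplane labelled $v$ is parabolic with support $\{v\}^\perp$. So each of these stabilisers contains $\wh Q$, and each of these labels lies in $\Lambda^\perp$. Thus $b\A_{\Lambda\cup\Lambda^\perp}$ meets $X$, giving~(1). The rest follows from (R2) and \eqref{eq:cofinite}, since $X\cap a\A_\Lambda$ and $\Pi(Q)$ are products.
\end{proof}

\begin{lem}\label{lem:centraliser}
Let $H\leq G$, let $Q_i$ be the factors of $G\cap\wh H$, and let $J$ be the set of indices for which $H$ has cyclic projection to $\wh{Q_i}$. Then $Z_G(H)$ has a finite-index subgroup $\prod_{i\in J}\langle b_i\rangle\x H^\perp$, where $b_i\in Q_i$ is central in $Z_G(H)$ and $\wh{b_i}=\wh{Q_i}$.
\end{lem}
\begin{proof}
The centraliser of $H$ normalises $\wh H$, so it lies in $\wh H\x\wh H^\perp$. Suppose that the projection $H_i$ of $H$ commutes with some $z\in\wh{Q_i}\setminus\{1\}$. Then $\wh{Q_i}=\wh{H_i}\leq\wh z\x\wh z^\perp$, so $\wh z=\wh{Q_i}$ by irreducibility, and $H_i$ is cyclic by (R3). Hence $Z_\A(H)=\prod_{i\in J}Z_i\x\wh H^\perp$, where $Z_i$ is the maximal cyclic subgroup containing $H_i$. Each $Z_i$ meets $G$ nontrivially by Lemma~\ref{lem:parabolic}(2).
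\end{proof}

In particular, centralisers in $G$ are finitely generated. Since they are root-closed, $Z_G(H)$ is $G$--parabolic whenever $Q_i$ is cyclic for all $i\in J$, for instance when $H$ is $G$--parabolic. An irreducible $G$--parabolic $Q$ is either cyclic, or centreless with $Z_G(Q)=Q^\perp$.

\subsection{Blocks}

\begin{defn}
A \emph{block} is a subgroup $W(Q):=Z_G(Q^\perp)$, with $Q$ an irreducible $G$--parabolic.
\end{defn}

\begin{lem}\label{lem:blocks}
Let $W=W(Q)$ be a block.
\begin{enumerate}
\item $W$ is $G$--parabolic. Its factors are $R:=Q^{\perp\perp}$ and the cyclic factors of $Q^\perp$, and $R^\perp=Q^\perp$.
\item If $Q'\leq W$ is an irreducible $G$--parabolic, then $Q'\leq W(Q')\leq W$.
\item For every $\psi\in\Aut(G)$, the group $\psi(W)$ is $G$--parabolic.
\end{enumerate}
\end{lem}
\begin{proof}
The group $Q$ lies in one factor of $R$, and any other factor would lie in $Q^\perp\cap R=\{1\}$. So $R$ is irreducible. From $Q\leq R$ we get $R^\perp\leq Q^\perp\leq R^\perp$, and (1) follows from Lemma~\ref{lem:centraliser}.

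In (2), the groups $Q'$ and $Q^\perp$ commute, and the claim is clear if $Q^\perp\leq Q'^\perp$. Otherwise $Q'$ is cyclic and is a factor of $Q^\perp$, the other factors lying in $Q'^\perp$. Then $Q\leq Q'^\perp$, so $W(Q')\leq Z_G(Q)$. The latter is virtually contained in $Q\x Q^\perp$, so it commutes with $Q'$. Thus $W(Q')$ commutes with all factors of $Q^\perp$, as required.

For (3), suppose that the centraliser $\psi(W)$ is not $G$--parabolic. In Lemma~\ref{lem:centraliser}, some $Q_i$ with $i\in J$ is then non-cyclic. By (R3), $Q_i^\perp$ is the kernel of a homomorphism $Z_G(b_i)\to\Z$. It commutes with $Q_i$, whereas $b_i$ does not. Applying $\psi^{-1}$, we obtain an element $b$ of the centre of $W$, a homomorphism $\chi\colon Z_G(b)\to\Z$, and an element $t$ commuting with $\ker\chi$ but not with $b$. Note that $R\x Q^\perp\leq Z_G(b)$.

If $\chi$ vanishes on $Q^\perp$, then $t\in W$, so $t$ commutes with $b$. Otherwise, each $g\in R$ satisfies $g^kc\in\ker\chi$ for some $k\geq1$ and $c\in Q^\perp$, so $t$ commutes with $g$ by (R3). Hence $t\in Z_G(R)$. This group is virtually the product of $Q^\perp$ and the centre of $R$, so it commutes with $W$. Both cases are contradictory.
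\end{proof}

Whenever a block $W$ is under discussion, we use the following notation. We set $C=Z_G(W)$ and $N=N_G(W)=N_G(C)$. The centre of $W$ is $B$, and it is central in $N$. The cyclic factors of $W$ are $B_1,\dots,B_m$, and their product has finite index in $B$. If $W$ is abelian, then $C=N$. If not, $W$ has a unique non-cyclic factor $D$, and $C=D^\perp$. We then identify $N/C$ with the projection $\ov D$ of $N$ to $\wh D$, which contains $D$ with finite index. Bars denote images in $\ov D$. Finally, we write
\[ \Pi:=\Pi(W)=X_W\x X^\perp,\qquad X_W=X_D\x X_{B_1}\x\dots\x X_{B_m}, \]
omitting $X_D$ if $W$ is abelian. We view the factors as convex subsets of $X$ through a common point. The group $N$ acts cofinitely on each of them through the corresponding projection.

\section{Coned-off metrics}\label{sec:metrics}

\subsection{The metrics}

A family $\LL$ of blocks is \emph{closed} if it is invariant under conjugation and contains all blocks that lie in one of its members. A $G$--parabolic is \emph{$\LL$--small} if $W(Q)\in\LL$ for each of its factors $Q$. This holds for the trivial group and, by Lemma~\ref{lem:blocks}(2), for the members of $\LL$. It passes to $G$--parabolic subgroups.

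For $x,y\in X$, let $P(x,y)=G\cap x\A_\Lambda x^{-1}$, where $\Lambda$ is the set of labels in $\W(x,y)$.

\begin{defn}
Join $x,y\in X$ by an edge if $|x,y|=1$ or $P(x,y)$ is $\LL$--small. We denote the resulting $G$--invariant graph metric by $d_\LL$.
\end{defn}

If $\LL$ consists of all blocks, then $X$ has $d_\LL$--diameter at most $1$. If $\LL=\emptyset$, then $d_\LL$ is bi-Lipschitz to $|\cdot,\cdot|$, by \eqref{eq:cofinite}.

Call a metric $d\leq|\cdot,\cdot|$ on a convex set \emph{monotone} if the gate projections to its convex subsets are $1$--Lipschitz. By (R5), $d_\LL$ is monotone. For a monotone metric, subsegments of a combinatorial geodesic are no longer than the whole, and parallel segments have equal length. In a product, the distance is at least that in each factor and at most their sum. In particular, $N$ acts $d_\LL$--isometrically on each factor of $\Pi$.

\begin{lem}\label{lem:conjugator}
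Let $K\leq\A$ act cofinitely on a convex set $Y$, preserving a monotone metric $d$.
\begin{enumerate}
\item We have $d(x,hx)\leq3d(x,h^kx)$ for all $x\in Y$, $h\in K$ and $k\geq1$.
\item Let $F\subseteq K$ be finite and $\epsilon\geq1$. If every element of $F$ moves both $x$ and $y$ by at most $\epsilon$, then some $z\in Z_K(F)$ satisfies $d(zx,y)\leq\kappa\epsilon$. Here $\kappa$ depends only on $K$, $Y$ and $|F|$.
\end{enumerate}
\end{lem}
\begin{proof}
With $a$ as in (R4), both $d(x,a)$ and $d(a,ha)$ are at most $d(x,h^kx)$, which gives (1).

For (2), assume that $1\notin F$. Given $h\in F$, the gate of any $p\in Y$ in $M(h)$ lies in $I(p,hp)$, by (R4). Project $x$ and $y$ to $M(h)$ and then back to $I(x,y)$. This moves them by at most $\epsilon$, so it at most triples $\epsilon$. Doing this once for each $h\in F$, we may assume that all hyperplanes in $\W(x,y)$ cross every $M(h)$.

Split the set of labels in $\W(x,y)$ as a join of irreducible sets $\Theta_j$. Then $I(x,y)$ is the product of intervals $I(x,y_j)\subseteq x\A_{\Theta_j}$. It suffices to find elements $z_j\in Z_K(F)\cap x\A_{\Theta_j}x^{-1}$ with $d(z_jx,y_j)=O(\epsilon)$, and to take their product. Fix $j$ and set $P=x\A_{\Theta_j}x^{-1}$.

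For each $h\in F$, the set $\W(x,y_j)$ crosses a single factor of $M(h)$. If this is the factor $\A_{\Lambda^\perp}$, then $h$ commutes with $P$, by (R5). Otherwise it is the hull $L$ of $\langle c\rangle a$ for a component $c$ of $h$, which we call \emph{relevant}; the other components commute with $P$. If no component is relevant, \eqref{eq:cofinite} for $K$ provides $z_j$.

Let $c$ be relevant, with the axis point $a$ chosen in $I(x,hx)$. Then $L\subseteq Y$ and $d(c^ka,c^{k+1}a)\leq\epsilon$ for all $k$. The hyperplanes of $L$ are partitioned into \emph{periods} $c^k\W(a,ca)$. The support of $c$ is irreducible, so hyperplanes whose periods are at least $n:=|\Gamma|$ apart are disjoint. Consequently, the gates $p,p'$ of $x,y_j$ in $L$ satisfy
\[ p\in I(c^ka,c^{k+n}a),\qquad p'\in I(c^{k'}a,c^{k'+n}a) \]
for some $k,k'$. If $|k-k'|\leq n+2$, then $d(x,y_j)=d(p,p')=O(\epsilon)$ and we take $z_j=1$.

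So we may assume that $\W(x,y_j)$ contains three consecutive periods of every relevant component $c$. Then $\wh c=P$, by (R5). Let $c'$ be another relevant component and let $v\in\Theta_j$. In the tree dual to the hyperplanes labelled $v$, the axes of $c$ and $c'$ overlap in an arc at least three times as long as either translation length. So $[c,c']$ is elliptic there, which means that $v$ is not in its support. As $[c,c']\in P$, we get $[c,c']=1$. Thus $c$ commutes with $F$. By Lemma~\ref{lem:parabolic}(2) for $K$, we have $c^l\in K$ for some $1\leq l\leq|Y/K|$. Let $z_j$ be the power of $c^l$ nearest to $c^{k'-k}$. Then $d(z_jx,y_j)=d(z_jp,p')=O(\epsilon)$.
\end{proof}

\subsection{Galaxies}\label{sub:galaxies}

Fix a non-principal ultrafilter $\omega$. We write $\up Z$ for the ultrapower of $Z$, that is, the set of sequences in $Z$ modulo agreement $\omega$--almost everywhere. It contains $Z$ as the constant sequences. Limits and bounds for sequences are meant along $\omega$.

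Two points $(x_n),(y_n)\in\up X$ lie in the same \emph{$\LL$--galaxy} if $d_\LL(x_n,y_n)$ is bounded. We define galaxies in $\up Y$ in the same way, for $Y\subseteq X$ convex. Galaxies are convex, and gate projections take galaxies into galaxies. An element $\varphi=(\varphi_n)\in\up{\Aut(G)}$ acts on $\up G$.

\begin{defn}
Given $\varphi$ and $\LL$, a subgroup $H\leq G$ is \emph{$\LL$--tame}, or simply \emph{tame}, if $\varphi(H)$ preserves an $\LL$--galaxy.
\end{defn}

\begin{cor}\label{cor:galaxies}
Let $\varphi\in\up{\Aut(G)}$.
\begin{enumerate}
\item For $H\leq G$, the group $\varphi(\up{Z_G(H)})$ is transitive on the galaxies preserved by $\varphi(H)$.
\item Let $W$ be a block preserved by the $\varphi_n$. A subgroup $H\leq N$ is tame if and only if $\varphi(H)$ preserves a galaxy in each factor of $\up\Pi$. If $C$ is tame, this always holds for the factor $\up{X^\perp}$.
\end{enumerate}
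\end{cor}
\begin{proof}
For (1), apply Lemma~\ref{lem:conjugator}(2) to $\varphi_n(F)$, where $F\subseteq H$ is a finite set with the same centraliser as $H$. The equivalence in (2) follows by gate projection. Finally, $W$ acts trivially on $X^\perp$ and $WC$ has finite index in $N$, so the last claim follows from Lemma~\ref{lem:conjugator}(1).
\end{proof}

Fix the family $\HH$ of Theorem~\ref{thm:B}. Let $\OO\leq\Aut(G;\HH^t)$ be the subgroup preserving the conjugacy class of each block. It has finite index, by Lemmas~\ref{lem:parabolic}(1) and~\ref{lem:blocks}(3). Define
\[ \MM:=\bigcup\,\{\up M\mid M\leq\OO\text{ is finitely generated}\}. \]
This is a subgroup of $\up\OO$ containing $\OO$ and $\up{\Inn(G)}$. Our goal is to show that $\MM=\up\OO$. To \emph{modify} $\varphi\in\up\OO$ is to replace it with an element of $\varphi\MM$. For instance, a modification by inner automorphisms makes the $\varphi_n$ preserve any one given block.

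\section{Dehn twists and other moves}\label{sec:moves}

Actions on simplicial trees are without inversions, but need not be minimal or cocompact.

\subsection{Moves along a tree}

We first record the usual way of extending automorphisms of a vertex group \cite{Lev05}.

\begin{lem}\label{lem:extend}
Let a group $K$ act on a tree with a vertex $v$. Let $M\leq\Aut(K_v;\E^t)$ be finitely generated, where $\E$ is the family of incident edge groups. Then there is a finitely generated group $\widetilde M\leq\Aut(K)$ that preserves $K_v$, restricts to $M$ on it, and acts by inner automorphisms of $K$ on the stabiliser of each vertex outside $K\cdot v$.
\end{lem}
\begin{proof}
Let $\alpha$ be a generator of $M$. For each oriented edge $e$ of the quotient graph of groups that starts at $v$, let $\alpha$ act on its group as the conjugation by $g_e\in K_v$. For the other edges set $g_e=1$. Extend $\alpha$ by the identity on the other vertex groups and by $e\mapsto g_e\,e\,g_{\bar e}^{-1}$ on edges. These extensions generate $\widetilde M$.
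\end{proof}

We will need Dehn twists in two settings, so we state the next lemma abstractly.

\begin{lem}\label{lem:twist}
Let $\up K$ act on a set $\YY$, and let $S$ be a $K$--tree each of whose vertex groups fixes a point of $\YY$. Let $e=[u,v]$ be an edge, and let $S'$ be obtained by collapsing its orbit. Suppose that a finitely generated group $Z\leq K_u$ centralises $K_e$, and that $\up Z$ is transitive on the points of $\YY$ fixed by $K_e$.

Then there are a finitely generated group $M\leq\Aut(K)$ and $\alpha\in\up M$ such that $\alpha(U)$ fixes a point of $\YY$ for every vertex group $U$ of $S'$. The group $M$ is inner on the vertex groups of $S$ and preserves the conjugacy classes of those of $S'$.
\end{lem}
\begin{proof}
Let $U$ be the stabiliser of the image of $e$ in $S'$. It is either $K_u*_{K_e}K_v$, or an HNN extension of $K_u$ with a stable letter $t$ such that $tu=v$. Choose points $Y_u,Y_v$ fixed by $K_u,K_v$, with $Y_v=tY_u$ in the second case. For $g\in Z$, let $\tau_g\in\Aut(U)$ be the identity on $K_u$ and either conjugate $K_v$ by $g$ or send $t$ to $gt$. These twists form a finitely generated group. If $z\in\up Z$ satisfies $zY_v=Y_u$, then $\tau_z(U)$ fixes $Y_u$. Now apply Lemma~\ref{lem:extend} to $S'$.
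\end{proof}

\begin{rmk}\label{rmk:index}
Whenever we apply these lemmas to $G$, each member of $\HH$ will lie in a vertex group on which the resulting group $M$ is inner. So $M\leq\Aut(G;\HH^t)$, and $M\cap\OO$ has finite index in $M$. Any $\alpha\in\up M$ can therefore be moved into $\MM$ by right multiplication by a constant element of $M$. This changes the image of each vertex group only by a conjugation. We will make this adjustment without comment.
\end{rmk}

\subsection{Moves inside a block}

Let $W$ be a block and $\LL$ any closed family.

\begin{lem}[Central moves]\label{lem:central}
Let $\varphi\in\up\OO$ preserve $\up W$, and let $\E$ be a family of tame subgroups of $N$. Let $M$ be the group of automorphisms of $N$ that induce the identity on $N/B$ and fix the members of $\E$ pointwise. Then $M$ is finitely generated, and there is $\alpha\in\up M$ such that $\varphi\alpha(N)$ preserves a galaxy in each $\up{X_{B_i}}$.
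\end{lem}
\begin{proof}
Let $L=\langle\E\rangle$, and let $V$ be the group of homomorphisms $\eta\colon N\to B$ vanishing on $L$. Composition makes $\Z\oplus V$ a ring, additively free abelian of finite rank. The elements of $M$ are the maps $g\mapsto g\,\eta(g)$ for which $1+\eta$ is a unit. The unit group is arithmetic, so it is finitely generated \cite{BHC62}, and so is its subgroup $M$ of index two.

If $B_i$ is small, then $X_{B_i}$ has diameter at most $1$. If not, the only small $G$--parabolic in $B_i$ is trivial, so $d_\LL$ is bi-Lipschitz to $|\cdot,\cdot|$ on $X_{B_i}$. The projection of $N$ to $\wh{B_i}$ is infinite cyclic. Let $\pi\colon N\to\Z^k$ be the product of these projections over the non-small $B_i$, and set $f_n=\pi\varphi_n|_N$. The $f_n$ are pointwise bounded on $L$, and we must make them bounded on $N$.

Set $B_0=B\cap\ker\pi$, the root-closure of the product of the small $B_i$. The block $W(B_i)$ lies in $W$ and commutes with all factors of $W$, so it lies in $B$. Hence $B_0$ is the root-closure of the subgroup generated by the members of $\LL$ contained in $B$. In particular, $\varphi_n$ preserves $B_0$, and $f_n$ induces an isomorphism $\bar f_n\colon B/B_0\to\pi(B)$.

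The image of $L$ in the abelianisation of $N$ is finitely generated, and $\pi(B)$ has finite index in $\Z^k$. So, on a set of indices belonging to $\omega$, the maps $f_n$ agree on $L$ and agree modulo $\pi(B)$. Let $f$ be one of them. Choose a section $s\colon B/B_0\to B$, and define
\[ \eta_n=s\circ\bar f_n^{-1}\circ(f-f_n)\in V,\qquad \alpha_n(g)=g\,\eta_n(g). \]
Then $f_n\alpha_n=f$. Moreover, $\alpha_n$ induces the identity on $B_0$ and on $N/B$, and the isomorphism $\bar f_n^{-1}\bar f$ on $B/B_0$. So $\alpha_n\in M$.
\end{proof}

For the rest of the section, $W$ is non-abelian.

\begin{lem}[Lifting]\label{lem:lift}
Let $C\leq H\leq N$ with $\ov H$ finitely generated, and let $\E$ be a family of subgroups of $H$. Every finitely generated $M\leq\Aut(\ov H;\ov\E^t)$ has a finite-index subgroup that lifts to a finitely generated subgroup of $\Aut(H;\E^t)$ fixing $C$ pointwise.
\end{lem}
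\begin{proof}
Let $K\leq\ov H\cap D$ be characteristic of finite index in $\ov H$. Consider the tuples $((g_E)_{E\in\E},\alpha)$ with $\alpha\in M$, $g_E\in\ov H$ and $\alpha(x)=g_E^{-1}xg_E$ for $x\in\ov E$. They form a subgroup of $\ov H^{\E}\rtimes\Aut(\ov H)$. Choose a finitely generated group of tuples surjecting onto $M$. Its image in the locally finite group $(\ov H/K)^{\E}\rtimes\Aut(\ov H/K)$ is finite. For a tuple in the kernel, $\alpha\x\mathrm{id}$ preserves $H\leq\ov H\x\wh D^\perp$, since it multiplies each element by an element of $K\leq H$. It acts on $E$ as the conjugation by $g_E^{-1}\in K$.
\end{proof}

We recall some consequences of Grushko's theorem for finitely generated groups; see \cite{GL17}. Chains of free factor systems have bounded length. Grushko decompositions exist relative to any family of subgroups. A group that is freely indecomposable relative to a family is so relative to a finite subfamily. Here ``freely indecomposable'' excludes HNN extensions over the trivial group as well. We also need Fouxe-Rabinovitch's theorem \cite{FR40,GL07}: if $K=H_1*\dots*H_k*F$ is finitely generated, with $F$ free and the $H_i$ arbitrary, then $\Aut(K;\{H_i\}^t)$ is finitely generated.

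\begin{lem}[Free products]\label{lem:free}
Let $\ov D=H_1*\dots*H_k*F$, with $F$ free and the $H_i$ nontrivial. Suppose that $\theta\in\up{\Aut(\ov D)}$ permutes the conjugacy classes of the $\up{H_i}$, and that each $\theta(H_i)$ preserves a galaxy in $\up{X_D}$. Then $\theta\alpha(\ov D)$ preserves a galaxy for some $\alpha\in\up{\Aut(\ov D;\{H_i\}^t)}$.
\end{lem}
\begin{proof}
Fix $o\in X_D$, and let $\Delta\leq\up{\ov D}$ be the stabiliser of its galaxy. Write $\theta(\up{H_i})=u_i\up{H_{i'}}u_i^{-1}$. By cofiniteness, $\theta(H_i)$ preserves the galaxy of $u_iy_io$ for some $y_i\in\up{\ov D}$. Changing $u_i$ within $u_i\up{H_{i'}}$, we may assume that the normal form of $y_i$ does not begin with a syllable in $\up{H_{i'}}$.

For $h\in H_i\setminus\{1\}$, set $\beta(h)=u_i^{-1}\theta(h)u_i$. The element $g=y_i^{-1}\beta(h)y_i$ lies in $\Delta$, and this expression is in normal form. So $y_i^{-1}$ lies on every path from $1$ to $g$, in a Cayley graph adapted to the free product. A combinatorial geodesic from $o$ to $go$ stays in one galaxy, and it is shadowed at bounded distance by such a path. Hence $y_i\in\Delta$, and so $\beta(H_i)\leq\Delta$.

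Extend $\beta$ by the identity on $F$ to an element of $\up{\Aut(\ov D)}$. Then $\beta(\ov D)\leq\Delta$, and $\alpha=\theta^{-1}\beta$ is inner on each $\up{H_i}$.
\end{proof}

\section{Shortening inside a block}\label{sec:shortening}

In this section $W$ is a non-abelian block, and $\LL$ is a closed family containing all blocks properly contained in $W$. We write $d=d_\LL$.

\begin{lem}\label{lem:hyperbolic}
\begin{enumerate}
\item The graph $(X_D,d)$ is hyperbolic, and each interval $I(x,y)$ is at uniformly bounded Hausdorff distance from a $d$--geodesic joining $x$ to $y$.
\item Let $h\in\ov D\setminus\{1\}$. If $G\cap\wh h$ is small, then $d(x,y)\leq d(x,hx)+d(y,hy)+1$ for all $x,y\in X_D$. Otherwise, $Z_{\ov D}(h)$ is cyclic.
\end{enumerate}
\end{lem}
\begin{proof}
We first observe that a $G$--parabolic $Q\leq D$ with $Q^\perp\cap D\neq\{1\}$ is small. Indeed, the block of each of its factors lies in $W$ and commutes with a nontrivial element of the centreless group $D$, so it is not $W$.

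For (1), we use Bowditch's criterion \cite[Proposition~3.1]{Bow14}. It gives both conclusions for any system of connected subgraphs $I(x,y)\ni x,y$ that have bounded diameter when $d(x,y)\leq1$ and form uniformly slim triangles. The first condition follows from (R5). For the second, let $\mu$ be the median of $x,y,z$ and let $p\in I(x,y)$. Let $a,b$ be the gates of $p$ in $I(x,\mu)\subseteq I(x,z)$ and $I(\mu,y)\subseteq I(z,y)$. The sets $\W(p,a)$ and $\W(p,b)$ are transverse, so $P(p,b)\leq P(p,a)^\perp$. Either $P(p,b)$ is trivial, or $P(p,a)$ is small by the observation. So $p$ is within distance $1$ of $a$ or $b$.

For (2), set $Q=G\cap\wh h$, which is nontrivial. Choose axis points $a\in I(x,hx)$ and $b\in I(y,hy)$. By (R4), every factor of $P(a,b)$ lies in $Q$ or in $Q^\perp\cap D$, and the latter is small by the observation. So $d(a,b)\leq1$ if $Q$ is small. If it is not, the observation shows that $Q$ is irreducible and $Q^\perp\cap D=\{1\}$. Then $\ov D\cap\wh h^\perp=\{1\}$, and (R3) applies.
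\end{proof}

A \emph{transverse covering} of an $\R$--tree is an invariant family of closed nondegenerate subtrees, pairwise sharing at most one point, such that every arc is covered by finitely many of them. Its \emph{skeleton} is the simplicial tree recording the incidences between these subtrees and the points that lie in several of them. The skeleton is minimal if the $\R$--tree is, and elliptic subgroups stay elliptic in it \cite[Section~1]{Gui08}. We use the following case of the Rips machine.

\begin{thm}[{\cite[Theorem~5.1]{Gui08}}]\label{thm:rips}
Let a finitely generated group $H$ act minimally and nontrivially on an $\R$--tree $T$, with a given finite family of elliptic subgroups. Suppose that tripods have trivial stabilisers, and that an arc with nontrivial stabiliser has the same stabiliser as all its subarcs. Then either $H$ splits freely relative to the family, or $T$ has a transverse covering by subtrees of three kinds:
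\begin{itemize}
\item arcs;
\item lines, on which the stabiliser acts through a finitely generated group with dense orbits;
\item trees on which the stabiliser acts, modulo the kernel, dually to an arational measured foliation on a compact $2$--orbifold.
\end{itemize}
\end{thm}

We also use the surface lemma \cite[Proposition~5.2]{RS94}. Let $\pi_1\Sigma$ act on the tree dual to an arational measured foliation on a compact surface $\Sigma$, and let $\epsilon>0$. Then there is a mapping class, inner on each boundary subgroup, that takes a given finite subset of $\pi_1\Sigma$ to a set moving some point by less than $\epsilon$. (As one splits a train track carrying the foliation, the weights tend to zero while only finitely many tracks occur up to homeomorphism.) These mapping classes form a finitely generated group, whether or not $\Sigma$ is orientable \cite{FM12,Kor02}.

\begin{prop}\label{prop:shortening}
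Let $H$ be a finitely generated group, freely indecomposable relative to a family $\E$. Let $\theta=(\theta_n)$ be a sequence of embeddings $H\to\ov D$ with root-closed images. Suppose that $\theta(E)$ preserves a galaxy in $\up{X_D}$ for each $E\in\E$. Then there are a finitely generated group $M\leq\Aut(H;\E^t)$ and $\alpha\in\up M$ such that $\theta\alpha(H)$ preserves a galaxy.
\end{prop}
\begin{proof}
Fix a finite generating set of $H$, and set $\lambda(\theta_n)=\min_{x\in X_D}\max_sd(x,\theta_n(s)x)$, where $s$ ranges over the generators.

\smallskip
{\bf Claim.} \emph{If $\lambda_n:=\lambda(\theta_n)\to\infty$, then there are a finitely generated $M\leq\Aut(H;\E^t)$ and $\alpha_n\in M$ with $\lambda(\theta_n\alpha_n)/\lambda_n\to0$.}

\smallskip
The claim implies the proposition. Indeed, exhaust $\Aut(H;\E^t)$ by finitely generated subgroups $M_1\leq M_2\leq\dots$, and let $m_n(k)$ be the minimum of $\lambda(\theta_n\alpha)$ over $\alpha\in M_k$. We are done if $m_n(k)$ is bounded for some $k$. Otherwise, there are $k(n)\to\infty$ with $m_n(k(n))\to\infty$. Let $\alpha_n\in M_{k(n)}$ realise this minimum. The claim shortens $\theta_n\alpha_n$ by elements of a fixed $M_k$, which is absurd once $k(n)\geq k$.

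To prove the claim, let $\YY$ be the quotient of $\up{X_D}$ by the relation $d(x_n,y_n)/\lambda_n\to0$. The group $\up H$ acts on $\YY$ through $\theta$. Choose basepoints realising $\lambda_n$. By Lemma~\ref{lem:hyperbolic}(1), the points of $\YY$ at finite rescaled distance from the basepoint form an $\R$--tree, on which $H$ acts without a global fixed point \cite{Bes88,Pau91}. Let $T$ be its minimal subtree.

\step{1}{Fixed sets.}
Suppose that $h\in H\setminus\{1\}$ fixes two distinct points of $\YY$. By Lemma~\ref{lem:hyperbolic}(2), $Z_{\ov D}(\theta_n(h))$ is cyclic. As $\theta_n(H)$ is root-closed, it is the image of $Z_H(h)=\langle c\rangle$. By Lemma~\ref{lem:conjugator}, applied to $\ov D$ and $X_D$, we have $\Fix(c)=\Fix(h)$, and $\up{\langle c\rangle}$ is transitive on this set. Therefore:
\begin{equation}\label{eq:transitive}
\up{\langle h\rangle}\ \text{ is transitive on }\ \Fix(h)\subseteq\YY,\ \text{ for all } h\in H\setminus\{1\}.
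\end{equation}
If $h'$ fixes the same two points, Lemma~\ref{lem:conjugator}(2) gives a nontrivial element commuting with both $\theta_n(h)$ and $\theta_n(h')$. So $h'\in\langle c\rangle$. Thus every arc-stabiliser of $T$ is trivial or maximal cyclic.

One fixed point of $h$ can be represented by axis points $a_n$ of $\theta_n(c)$, and then all others by points $\theta_n(c)^{k_n}a_n$. Of any three such points, one lies in the interval between the other two. By Lemma~\ref{lem:hyperbolic}(1), $h$ fixes no tripod.

\step{2}{Elliptic subgroups.}
If $h\neq1$ has non-cyclic centraliser, then the inequality in Lemma~\ref{lem:hyperbolic}(2) shows that $h$ has bounded orbits in $T$, so it is elliptic.

Let $E\in\E$. For $h\in E$, the stable translation lengths of the $\theta_n(h)$ are bounded, so $h$ is elliptic in $T$ by hyperbolicity. By Serre's lemma, all finitely generated subgroups of $E$ are elliptic. If $E$ is abelian, it is finitely generated. Otherwise, two non-commuting elements of $E$ have a unique common fixed point, by Step~1, and all of $E$ must fix it. In both cases $E$ is elliptic.

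\step{3}{Proof of the claim.}
Apply Theorem~\ref{thm:rips} with a finite subfamily of $\E$ relative to which $H$ is freely indecomposable. There are no lines with dense orbits. Indeed, two independent translations of such a line would generate a solvable group, so they would commute by (R1), contradicting Step~2. Hence the pieces of the third kind contain tripods and have trivial kernel. As $H$ is torsion-free, their orbifolds are surfaces, and their point-stabilisers are trivial or boundary subgroups.

Let $S$ be the skeleton. Its vertex groups are surface groups or fix a point of $T$. Its edge groups are cyclic, since no element flips an arc by Step~1. They are nontrivial, since $\E$ is elliptic in $S$.

For each orbit of surface vertices, apply the surface lemma with $\epsilon$ tending to $0$ sufficiently slowly with $n$. This gives a sequence of mapping classes after which the surface group fixes a point of $\YY$. Extend them to $H$ by Lemma~\ref{lem:extend}. The extensions are inner on all subgroups that are elliptic in $T$, in particular on $\E$. Now all vertex groups of $S$ fix points of $\YY$.

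Property~\eqref{eq:transitive} persists when $\theta$ is precomposed with automorphisms of $H$, by the same proof. So we can apply Lemma~\ref{lem:twist}, with $Z$ the edge group, to the finitely many orbits of edges in turn. In the end $H$ fixes a point of $\YY$, which is the claim.
\end{proof}

\section{Gluing}\label{sec:gluing}

Fix a closed family $\LL$ and $\varphi\in\up\OO$. A $G$--tree is \emph{good} if its vertex groups are tame and the members of $\HH$ are elliptic. The main difficulty in making $G$ tame is that the centraliser of an edge group need not be elliptic, so Dehn twists need not be available.

\begin{prop}\label{prop:gluing}
Let $W_0$ be a block and $C_0=Z_G(W_0)$. Let $S$ be a good $G$--tree in which $C_0$ is elliptic. Suppose that, for each edge $e$, either $Z_G(G_e)$ is elliptic or $G_e$ is conjugate into $C_0$. Then $G$ is tame after modifying $\varphi$.
\end{prop}
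\begin{proof}
We may assume that $S$ is minimal, hence cocompact. We call the groups $Z_G(G_e)$ \emph{edge centralisers}, and we argue by induction on the number of conjugacy classes of non-elliptic ones.

\step{1}{We can assume that no edge centraliser is elliptic.}
If $Z_G(G_e)$ is elliptic, it fixes a vertex $u$ of the invariant subtree $\Fix(G_e)$. Let $e'$ be an edge of this subtree at $u$. Then $Z:=Z_G(G_{e'})\leq G_u$. By Corollary~\ref{cor:galaxies}(1), Lemma~\ref{lem:twist} applies to $e'$ and $Z$, with $\up G$ acting on galaxies through $\varphi$. So we can modify $\varphi$ and collapse the orbit of $e'$, preserving all hypotheses. We repeat this as long as possible.

If no edges remain, we are done. Otherwise all edge groups are conjugate into $C_0$. Let $W=Z_G(G_e)$ be a minimal edge centraliser, and let $T\subseteq\Fix(G_e)$ be its minimal subtree.

\step{2}{The group $W$ is a non-abelian block, and all edges of $T$ have stabiliser $C=Z_G(W)$.}
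The group $W$ contains a conjugate of $W_0$. If it were abelian, it would lie in a conjugate of $C_0$ and be elliptic. So, by Lemma~\ref{lem:centraliser}, $G_e^\perp\leq W$ has a non-cyclic factor $D$, and $D$ is normal in $W$.

By minimality of $W$, the stabiliser of any edge $e'$ of $T$ commutes with $W$. Since $D$ is centreless, it acts on $T$ with trivial edge-stabilisers. Being normal in $W$, it acts minimally. Being non-abelian, it has two disjoint axes. Hence its centraliser $D^\perp$ fixes $T$ pointwise, and
\[ G_{e'}\leq Z_G(W)\leq D^\perp\leq G_{e'}. \]
So these groups are equal, and $W=Z_G(G_{e'})=W(D)$.

In the notation for blocks, $\ov D=N/C$ now acts on $T$ with trivial edge-stabilisers. Its nontrivial vertex-stabilisers form a free factor system $\mathscr F$.

\step{3}{We can assume that $\mathscr F$ is invariant under every $\psi\in\OO$ preserving $W$.}
Let $S^\psi$ be the tree $S$ with the action twisted by $\psi$. If $\psi$ does not preserve $\mathscr F$ then, possibly after inverting $\psi$, the stabiliser in $N$ of some vertex of $T$ is not elliptic in $S^\psi$. The group $C_0$ is elliptic in $S^\psi$, hence so are the edge groups of $S$. We can therefore blow up the vertices of $S$ using their actions on $S^\psi$ \cite[Proposition~2.2]{GL17}. The elliptic subgroups of the resulting tree are those elliptic in both $S$ and $S^\psi$, and each of its edge groups fixes an edge in one of these trees.

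Let $T'$ be the minimal subtree of $W$ in the new tree. The group $C$ is elliptic and commutes with $W$, so it fixes $T'$ pointwise. By minimality of $W=\psi(W)$, any edge group of $S$ or $S^\psi$ containing $C$ has centraliser $W$, so it equals $C$. Hence all edges of $T'$ have stabiliser $C$. Collapse the new edges outside $G\cdot T'$. We obtain a good tree with $C_0$ elliptic, with the same edge groups as $S$, and with a strictly finer free factor system. This can happen only finitely many times.

\step{4}{Making $N$ tame.}
Distinct translates of $T$ share no edge, and the stabiliser of $T$ is $N$. Form a tree $S'$ by replacing each translate of $T$ with the cone over its vertex set. The cone points form one new orbit of vertices, with stabiliser $N$. The edge groups incident to the cone point of $T$ are the stabilisers in $N$ of the vertices of $T$. They are tame and contain $C$.

Modify $\varphi$ so that it preserves $\up W$. By Step~3, Lemma~\ref{lem:free} applies to $\mathscr F$ and to the automorphism induced by $\varphi$ on $\up{\ov D}$. Its conclusion is unaffected if $\alpha$ is multiplied on the right by a constant automorphism. So we may assume that $\alpha$ lifts to $N$ as in Lemma~\ref{lem:lift}, and we extend it to $G$ by Lemma~\ref{lem:extend}. After this modification, $\varphi(N)$ preserves a galaxy in $\up{X_D}$.

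Next, apply Lemmas~\ref{lem:central} and~\ref{lem:extend} to obtain the same in each $\up{X_{B_i}}$. This does not affect $X_D$, on which $B$ acts trivially. Since $C$ is tame, Corollary~\ref{cor:galaxies}(2) shows that $N$ is now tame. Both modifications are inner on the old vertex groups, so $S'$ is good.

The group $W$ is elliptic in $S'$, and it contains the centralisers of the edge groups incident to the cone point of $T$. Thus $S'$ satisfies the hypotheses and has fewer classes of non-elliptic edge centralisers than $S$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{thm}\label{thm:descent}
Let $W$ be a maximal member of a closed family $\LL$, and let $\LL'$ be the closed family obtained by removing the conjugates of $W$. If $G$ is $\LL$--tame for $\varphi\in\up\OO$, then $G$ is $\LL'$--tame after modifying $\varphi$.
\end{thm}
\begin{proof}
Set $d=d_\LL$ and $d'=d_{\LL'}$. Modify $\varphi$ so that it preserves $\up W$, and let $\Omega$ be an $\LL$--galaxy preserved by $\varphi(G)$. Unless otherwise specified, the words ``small'', ``galaxy'' and ``tame'' refer to $\LL'$.

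\step{1}{Three properties of $\Pi=X_W\x X^\perp$.}

(a) \emph{For $g\in G\setminus N$, the group $W\cap gNg^{-1}$ is small. Hence the projection of $g\Pi$ to $X_W$ has $d'$--diameter at most $1$.}
A factor $Q$ of this group lies in $gWg^{-1}$ or in $gW^\perp g^{-1}$. The latter is impossible, as the support of $Q$ lies in that of $W$. So $W(Q)\leq W\cap gWg^{-1}$, which is a proper subgroup of $W$. The second assertion follows from (R5).

(b) \emph{The metrics $d$ and $d'$ agree on $X^\perp$.}
Comparing supports again, no nontrivial subgroup of $W^\perp$ lies in a conjugate of $W$. So $\LL$--small subgroups of $W^\perp$ are small.

(c) \emph{If $d(x,y)\leq1$, then $x$ and $y$ are joined by a uniformly bounded number of steps, each of which has $d'$--length at most $1$ or lies in a translate of $\Pi$.}
We may assume that $Q=P(x,y)$ is $\LL$--small. There are finitely many orbits of pairs $(x,\Lambda)$ in \eqref{eq:cofinite}. So $x$ and $y$ are uniformly close, in $|\cdot,\cdot|$, to two points of $\Pi(Q)$ lying in one $\wh Q$--orbit. We can pass between these in one step for each factor $Q_i$ of $Q$, taken inside $\Pi(Q_i)$. If $W(Q_i)\in\LL'$, this step has $d'$--length at most $1$. Otherwise $W(Q_i)$ is conjugate to $W$. As $N_G(Q_i)$ normalises $W(Q_i)$, the set $\Pi(Q_i)$ then lies in a bounded neighbourhood of a translate of $\Pi$. The bound is uniform by Lemma~\ref{lem:parabolic}(1).

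\step{2}{The tree.}
A \emph{strip} is a $\up G$--translate of $\up\Pi$ that meets $\Omega$. Let $\mathcal T$ be the bipartite graph whose vertices are the strips and the galaxies contained in $\Omega$, with an edge whenever a strip meets a galaxy. The group $G$ acts on $\mathcal T$ through $\varphi$, and $\mathcal T$ is connected by (c).

Suppose that an embedded cycle passes through a strip, which we translate to be $\up\Pi$. Choose points $x,y\in\up\Pi$ in the two galaxies adjacent to it along the cycle. Projecting the rest of the cycle to $\up{X_W}$ and using (a), we see that the $X_W$--coordinates of $x$ and $y$ are at bounded $d'$--distance. So are their $X^\perp$--coordinates, by (b). Hence the two galaxies coincide, a contradiction. Thus $\mathcal T$ is a tree.

The stabilisers of galaxies, and hence all edge groups, are tame. Each $H\in\HH$ fixes a galaxy vertex. Indeed, $\varphi|_H$ is a conjugation, so $\varphi(H)$ preserves some galaxy. Corollary~\ref{cor:galaxies}(1) for $\LL$ moves this galaxy into $\Omega$ by an element commuting with $\varphi(H)$.

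Similarly, $\sigma_0:=\up\Pi$ is a strip. Indeed, $\varphi(N)$ preserves both $\Omega$ and the $\LL$--galaxy containing the gate projection of $\Omega$ to $\up\Pi$. These differ by an element of $\varphi(\up{Z_G(N)})\leq\up N$, which preserves $\up\Pi$. The stabiliser of $\sigma_0$ in $G$ is $N$.

If $W$ is non-abelian, then all $B_i$ are small, since $W(B_i)\leq W$ commutes with $D$. By (b), the galaxies adjacent to $\sigma_0$ are then distinguished by their $X_D$--coordinates. In particular, $C$ fixes all edges at $\sigma_0$, and $C$ is tame.

\step{3}{Removing the strips outside $G\cdot\sigma_0$.}
Let $\sigma$ be such a strip. As $\varphi_n\in\OO$, there are conjugates $N_n$ of $N$ such that $G_\sigma$ consists of the elements lying in $N_n$ for $\omega$--almost all $n$. A finite subset of $G_\sigma$ has the same parabolic closure as $G_\sigma$, so $G_\sigma\leq N_n$ for some $n$. Thus $G_\sigma$ fixes a strip $\sigma'\in G\cdot\sigma_0$, and hence an edge $e_0$ at $\sigma$.

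We claim that, for any other edge $e$ at $\sigma$, the group $G_e$ is conjugate into $C$. This is clear if $W$ is abelian, as then $C=N$. Otherwise, conjugate $\varphi$ for a moment so that $\sigma=\up\Pi$. An element $h=(h_n)\in\varphi(G_e)$ fixes $e$ and $e_0$, so $\ov h$ preserves two distinct galaxies in $\up{X_D}$. As $h$ also fixes $\sigma'$, each $h_n$ lies in $N\cap g_nNg_n^{-1}$ for some $g_n\notin N$. Every factor of this $G$--parabolic lies in $D$ or in $D^\perp$. So a power of $\ov{h_n}$ lies in $D\cap g_nNg_n^{-1}$, which is small by (a). Lemma~\ref{lem:hyperbolic}(2) for $\LL'$ now forces $\ov h=1$. Thus $\varphi(G_e)\leq\up C$. Passing again to a finite subset with the same parabolic closure proves the claim.

For each orbit of such strips, collapse the orbit of $e_0$. This absorbs $\sigma$ into a galaxy vertex without enlarging the stabiliser of the latter. We obtain a $G$--tree $S$ in which:
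\begin{itemize}
\item all edge groups, and all vertex groups outside $G\cdot\sigma_0$, are tame;
\item each member of $\HH$ fixes a vertex outside $G\cdot\sigma_0$;
\item the groups of edges not incident to $G\cdot\sigma_0$ are conjugate into $C$.
\end{itemize}
We keep the $G$--tree $S$ fixed while we modify $\varphi$.

\step{4}{The case when $W$ is abelian.}
By (b), $\varphi(N)$ preserves a galaxy in $\up{X^\perp}$. Apply Lemma~\ref{lem:central} with $\E$ the family of edge groups at $\sigma_0$, and extend by Lemma~\ref{lem:extend}. This does not affect $X^\perp$, on which $B$ acts trivially. So $N$ becomes tame, by Corollary~\ref{cor:galaxies}(2). The tree $S$ is now good and its edge groups are conjugate into $N=C$. We conclude by Proposition~\ref{prop:gluing} with $W_0=W$.

\step{5}{The case when $W$ is non-abelian.}
Take a Grushko tree for $\ov D$ relative to the images of the edge groups at $\sigma_0$, and use it to blow up the orbit of $\sigma_0$. The new edges have stabilisers conjugate to $C$. Let $H$ be the stabiliser of a vertex of the Grushko tree, so that $C\leq H\leq N$. The group $\ov H$ is a free factor of $\ov D$, hence finitely generated and root-closed. It is freely indecomposable relative to the images of the incident edge groups, which are tame.

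Apply Proposition~\ref{prop:shortening}, for $\LL'$, to the embeddings $\ov H\to\ov D$ induced by the $\varphi_n$. After multiplying $\alpha$ on the right by a constant automorphism, we can lift it by Lemma~\ref{lem:lift} and extend it by Lemma~\ref{lem:extend}. After this modification, $\varphi(H)$ preserves a galaxy in $\up{X_D}$. Since $C$ is tame and the $B_i$ are small, $H$ is tame by Corollary~\ref{cor:galaxies}(2). The modification fixes $C$ pointwise, so it preserves $W=Z_G(C)$, and it is inner on the other orbits of vertex groups. We can therefore treat the finitely many orbits of new vertices in turn, and the tree becomes good.

It remains to check the hypothesis of Proposition~\ref{prop:gluing} for an edge $e$ that was incident to $\sigma_0$. We have $C\leq G_e\leq N$. If $G_e\neq C$, then $G_e$ fixes a unique vertex of the Grushko tree. This vertex is also fixed by $Z_G(G_e)\leq W$, which is thus elliptic. So Proposition~\ref{prop:gluing} applies with $W_0=W$.
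\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $\varphi\in\up\OO$. The group $G$ is tame with respect to the family of all blocks, since $X$ then has bounded diameter. Applying Theorem~\ref{thm:descent} once for each conjugacy class of blocks, we modify $\varphi$ so that $G$ is $\emptyset$--tame. Thus the $\varphi_n$--images of a finite generating set move points $x_n\in X$ by a bounded combinatorial distance. After a modification by inner automorphisms, the $x_n$ lie in a finite set. Then $\varphi_n$ is $\omega$--almost constant, so it defines an element of $\OO\leq\MM$. This proves that $\up\OO=\MM$.

If the countable group $\OO$ were not finitely generated, we could exhaust it by proper finitely generated subgroups $M_1\leq M_2\leq\dots$ and pick $\varphi_n\in\OO\setminus M_n$. The sequence $(\varphi_n)$ would not lie in $\MM$. So $\OO$ is finitely generated, and hence so are its finite-index overgroup $\Aut(G;\HH^t)$ and the quotient $\Out(G;\HH^t)$. Theorem~\ref{thm:A} is the case $\HH=\emptyset$.
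\end{proof}

\end{document}
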